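\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}

\title{Ambi-Hermitian metrics on compact complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the compact complex surfaces which carry a Hermitian metric
compatible with a second complex structure of the opposite orientation, leaving
undecided only the non-diagonal Hopf surfaces. The answer is not topological: an
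Inoue surface of type $S^+$ has such a metric exactly when its parameter $t$ is
real. For the underlying smooth four-manifolds the classification is complete.
\end{abstract}

\section{Introduction}

An \emph{ambi-Hermitian structure} on a four-manifold $M$ consists of a
Riemannian metric $g$ and two integrable $g$-orthogonal complex structures $J_+$,
$J_-$ which define opposite orientations. Our manifolds are compact and connected.
We call a complex surface $S=(M,J)$ ambi-Hermitian if $M$ has such a structure with
$J_+=J$.

The problem of finding the four-manifolds whose metric is compatible with more than
one complex structure has two halves. When the orientations agree one speaks of
bi-Hermitian surfaces, for which we refer to \cite{po97}, \cite{agg99},
\cite{ad08} and \cite{abd15}. This paper is about the other half: \emph{which
compact complex surfaces are ambi-Hermitian?}

\medskip
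A necessary condition is that $\overline M$, the manifold $M$ with its orientation
reversed, be complex. This condition was studied by Beauville \cite{bea85} and, by
means of Seiberg--Witten theory, by Leung \cite{leu96} and Kotschick \cite{kot97}.
By Kotschick's theorem it forces $S$ to be geometrically ruled, to have vanishing
Chern numbers, or to be covered by the bidisc. On the side of existence, the work
we know of concerns structures which satisfy additional equations. Apostolov and
Gualtieri \cite{ag07} classified the surfaces carrying an ambi-Hermitian structure
which is generalized K\"ahler: they are those whose tangent bundle splits
holomorphically. Apostolov, Calderbank and Gauduchon \cite{acg16} studied the case
in which both Hermitian structures are conformally K\"ahler.

\medskip
Here we impose no additional equation. Theorem \ref{main} shows that, apart from
non-diagonal Hopf surfaces, the ambi-Hermitian surfaces are exactly the
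geometrically ruled surfaces, the tori, the elliptic surfaces of Euler number zero,
the quotients of the bidisc by groups which preserve its factors, the diagonal Hopf
surfaces, the Inoue surfaces $S^0$, and the Inoue surfaces $S^+$ with real
parameter. It follows that a smooth four-manifold has an ambi-Hermitian structure
as soon as it is complex for both orientations (Corollary \ref{smooth}).

The main point is an obstruction on the surfaces $S^+$, Theorem \ref{inoue}, which
shows that the analogous statement for a given complex structure is false. To
obtain it we prove that the canonical bundles of $J_+$ and $J_-$ are flat and dual
to each other. The two twisted holomorphic $2$-forms can then be paired by
integration, and the result is a non-zero multiple of the imaginary part of the
parameter.

We have not been able to decide whether a non-diagonal Hopf surface can be
ambi-Hermitian. Proposition \ref{hopf} contains what we can prove in that case.

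\section{Ambi-Hermitian structures and splittings of the tangent bundle}

Let $(g,J_+,J_-)$ be ambi-Hermitian. The two complex structures lie in the two
different factors of $\mathfrak{so}(4)=\Lambda^+\oplus\Lambda^-$, so they commute
and $-J_+J_-$ is a trace-free symmetric involution. Its eigenspaces split the
tangent bundle into two $J_+$-complex lines:
\begin{equation}\label{split}
TM=V\oplus H,\qquad J_-=J_+ \text{ on } V,\qquad J_-=-J_+\text{ on } H .
\end{equation}
Changing the sign of $J_-$ exchanges $V$ and $H$. Conversely, any smooth splitting
of the tangent bundle of $S=(M,J_+)$ into complex lines defines by (\ref{split})
an almost complex structure $J_-$ of the opposite orientation, and any Hermitian
metric with $V\perp H$ is compatible with both $J_+$ and $J_-$. The only question
is integrability.

Near any point there are holomorphic coordinates $(z,w)$ on $S$ in which $V^{1,0}$
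and $H^{1,0}$ are spanned respectively by
\begin{equation}\label{XY}
X=\partial_z+s\,\partial_w ,\qquad Y=r\,\partial_z+\partial_w ,
\end{equation}
where $r$ and $s$ are smooth complex functions.

\begin{Lemma}\label{int}
$J_-$ is integrable if and only if $\overline X r=0$ and $\overline Y s=0$.
\end{Lemma}

\begin{pf}
The vectors of type $(0,1)$ for $J_-$ are spanned by $\overline X$ and $Y$, and
$$[\overline X,Y]=(\overline Xr)\,\partial_z-(Y\bar s)\,\partial_{\bar w}.$$
This bracket has no component along $\partial_{\bar z}$ or $\partial_w$. It is
therefore a combination of $\overline X$ and $Y$ only when it vanishes.
\end{pf}

The next proposition applies the familiar device of reversing the orientation of
one of the two directions of a fibration, as is done for metrics of Calabi type in
\cite{acg16}. For the first case see also \cite{ag07}.

\begin{Proposition}\label{fibred}
A compact complex surface $S$ is ambi-Hermitian in each of the following cases:
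\begin{enumerate}
\item its tangent bundle is the sum of two holomorphic line subbundles;
\item it is geometrically ruled;
\item it is elliptic and has Euler number zero.
\end{enumerate}
\end{Proposition}

\begin{pf}
In the first case $r$ and $s$ are holomorphic, and Lemma \ref{int} applies.

In the other two cases let $f:S\to B$ be the fibration. We claim that the reduced
fibres are tangent to a holomorphic line subbundle $V\subset TS$, and that over
each small disc of $B$ there is a holomorphic projection $TS\to V$. For a ruled
surface this is local triviality.

For an elliptic surface, the vanishing of the Euler number means that every fibre
is a smooth elliptic curve or a multiple of one. Over a small disc, $S$ is then the
quotient of a smooth elliptic fibration by a finite cyclic group which acts freely
and permutes the fibres \cite[Chapters III and V]{bhpv}. The $j$-invariant is a
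holomorphic function on $B$, hence constant, so after shrinking the disc this
smooth fibration is a product. The average over the cyclic group of the projection
given by the product structure descends to $S$. This proves the claim.

Let $P_i$ be such projections over the discs of a covering of $B$, let $\rho_i$ be
a subordinate partition of unity on $B$, and put $P=\sum(\rho_i\circ f)P_i$. This
is a smooth complex linear projection onto $V$ which is holomorphic along each
fibre. Take $H=\ker P$. In coordinates for which $V^{1,0}$ is spanned by
$\partial_z$ we have $s=0$ and $\partial_{\bar z}r=0$, so $J_-$ is integrable.
\end{pf}

\section{Inoue surfaces and their flat canonical bundles}

Inoue's surfaces \cite{in74} are compact quotients $G\backslash(\HH\times\C)$,
where $\HH$ is the upper half-plane. They have $b_1=1$ and $b_2=0$, and are of
three types. For type $S^0$ the group $G$ is an extension of $\Z$ by $\Z^3$ which
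acts separately on $\HH$ and $\C$. The tangent bundle then splits, so these
surfaces are ambi-Hermitian.

To describe the types $S^+$ and $S^-$, let $\N$ be the real Heisenberg group of
transformations
$$(w,z)\longmapsto (w+a,\ z+bw+c),\qquad a,b,c\in\R .$$
The group $G$ is generated by a cocompact lattice $\Gamma\subset\N$ and by an
element $g_0$ which normalizes $\Gamma$:
$$g_0(w,z)=(\alpha w,\,z+t)\ \text{ for } S^+,\qquad
  g_0(w,z)=(\alpha w,\,-z)\ \text{ for } S^- .$$
Here $\alpha>1$, and $t\in\C$ is a free parameter.

We use real coordinates $(x,y,u,v)$ defined by $w=x+iy$ and $z=v+iuy$. The group
$\N$ fixes $y$ and acts by $(x,u,v)\mapsto(x+a,u+b,v+bx+c)$. It preserves the forms
$$dx,\qquad du,\qquad \vartheta=dv-u\,dx,\qquad \Omega=dw\wedge dz .$$
Since $b_1=1$, the manifold $\widehat M=\Gamma\backslash(\HH\times\C)$ is the only
connected infinite cyclic cover of $M$. Its deck group is generated by $g_0$. It
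is a product
$$\widehat M=(0,\infty)\times\Sigma,\qquad \Sigma=\{y=1\}=\Gamma\backslash\N .$$
We orient $\Sigma$ by $dx\wedge du\wedge dv$. The complex orientation of
$\widehat M$ is given by $dy\wedge dx\wedge du\wedge dv$, so $\Sigma$ is the
oriented boundary of $\{y\le1\}$. The classes $[dx]$ and $[du]$ form a basis of
$H^1(\widehat M,\R)$, and
\begin{equation}\label{eig}
g_0^*[dx]=\alpha\,[dx],\qquad g_0^*[du]=\pm\alpha^{-1}[du]\qquad\text{on } S^\pm .
\end{equation}
For $S^+$ the second formula holds because $g_0^*u=u/\alpha+\im t/(\alpha y)$ and
$1/y$ is a function on $\widehat M$. On $S^+$ we also have $g_0^*\Omega=\alpha\Omega$,
so the canonical bundle is flat with positive real holonomy.

Thus the complex structure singles out a generator $g_0$ of the deck group, that
is, an orientation of $H^1(M,\R)$. For bi-Hermitian surfaces, orientations of
$H^1(M,\R)$ defined by complex structures are used in \cite{abd15}, and those of
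$J_+$ and $J_-$ are compared in \cite[\S2]{fp16}. In our case the comparison is
topological and needs no metric.

\begin{Proposition}\label{dual}
Let $S=(M,J)$ be an Inoue surface of type $S^+$ or $S^-$, and let $J'$ be any
complex structure on $M$ which defines the opposite orientation. Then $S$ and
$S'=(M,J')$ are both Inoue surfaces of type $S^+$. If primes denote the objects
attached to $S'$, then
$$\alpha'=\alpha,\qquad g_0'=g_0^{-1}\ \text{ on }\widehat M,\qquad
[\Sigma']=[\Sigma]\ \text{ in }H_3(\widehat M,\Z).$$
In particular $g_0^*\Omega'=\alpha^{-1}\Omega'$.
\end{Proposition}

\begin{pf}
The surface $S'$ has $b_1=1$ and Euler number zero. By the Enriques--Kodaira
classification \cite{bhpv}, together with Bogomolov's theorem that a surface of
class VII with $b_2=0$ is a Hopf or an Inoue surface (see \cite{te94}), it is a
Hopf, Inoue, secondary Kodaira or properly elliptic surface.

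The group $\pi_1(M)=G$ is solvable, and by (\ref{eig}) it is not virtually
nilpotent. Hopf and Kodaira surfaces have virtually nilpotent fundamental group.
That of a properly elliptic surface of Euler number zero maps onto the group of a
closed hyperbolic $2$-orbifold, and so is not solvable. Finally
$\pi_1(\widehat M)=\Gamma$ is not abelian, which excludes $S^0$. Hence $S'$ is of
type $S^+$ or $S^-$.

Both $\Sigma$ and $\Sigma'$ are deformation retracts of $\widehat M$, and this
gives a homotopy equivalence $\Sigma\to\Sigma'$. By Malcev's theorem
\cite[Chapter II]{ra72} an isomorphism between two lattices of $\N$ extends to an
automorphism of $\N$. As $\Sigma'$ is aspherical, our homotopy equivalence is
homotopic to the map induced by such an automorphism. If an automorphism acts with
determinant $\delta$ on the quotient of $\N$ by its centre, then it acts on the
centre by $\delta$, so its Jacobian is $\delta^2>0$. Therefore $[\Sigma']=[\Sigma]$.

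The oriented boundary of a neighbourhood of one of the two ends of $\widehat M$
represents a generator of $H_3(\widehat M,\Z)\cong\Z$. This generator changes sign
if we change either the end or the orientation of $\widehat M$. Now $\Sigma$ bounds
$\{y\le1\}$ for the orientation of $J$, while $\Sigma'$ bounds $\{y'\le1\}$ for the
opposite one. Since the two classes are equal, the end $y'\to0$ is the end
$y\to\infty$. The generator $g_0$ of the deck group increases $y$ and the generator
$g_0'$ increases $y'$, so $g_0'=g_0^{-1}$.

We can now compute the eigenvalues of $g_0'$ on $H^1(\widehat M,\R)$ in two ways.
If $\varepsilon$ and $\varepsilon'$ are the signs in (\ref{eig}) for $S$ and $S'$,
we get
$$\{\alpha',\ \varepsilon'/\alpha'\}=\{1/\alpha,\ \varepsilon\alpha\}.$$
As $\alpha,\alpha'>1$, this forces $\varepsilon=\varepsilon'=1$ and $\alpha'=\alpha$.
\end{pf}

\begin{Theorem}\label{inoue}
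An Inoue surface of type $S^-$ is never ambi-Hermitian. An Inoue surface of type
$S^+$ is ambi-Hermitian if and only if $t\in\R$.
\end{Theorem}

\begin{pf}
The first statement is contained in Proposition \ref{dual}. Let $S$ be of type
$S^+$, and let $J'$ be any complex structure of the opposite orientation. By the
same proposition the $4$-form $(\im\Omega)\wedge\Omega'$ on $\widehat M$ is
invariant under $g_0$, so it descends to $M$. We show that
\begin{equation}\label{pairing}
\int_M(\im\Omega)\wedge\Omega'=-(\im t)\int_\Sigma dx\wedge\Omega'
\qquad\text{and}\qquad \int_\Sigma dx\wedge\Omega'\ne0 .
\end{equation}

Direct computation gives
$$\im\Omega=dx\wedge d(uy)+dy\wedge dv=d(y\vartheta),\qquad
g_0^*(y\vartheta)=\alpha\,\bigl(y\vartheta-(\im t)\,dx\bigr).$$
Put $\kappa=\im t/\log\alpha$ and $\sigma=y\vartheta+\kappa\log y\;dx$. This is a
$1$-form on $\widehat M$ which satisfies
$$g_0^*\sigma=\alpha\sigma,\qquad d\sigma=\im\Omega+\kappa\,\frac{dy}{y}\wedge dx .$$
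Hence $\sigma\wedge\Omega'$ descends to $M$. Since $\Omega'$ is closed, Stokes'
theorem gives
$$\int_M(\im\Omega)\wedge\Omega'
=-\kappa\int_{\{1\le y\le\alpha\}}\frac{dy}{y}\wedge dx\wedge\Omega' .$$
The closed form $dx\wedge\Omega'$ has the same integral over every level set of
$y$, and the first part of (\ref{pairing}) follows.

For the second part, note that $[dx]$ is an eigenvector of $g_0'=g_0^{-1}$ with
eigenvalue $1/\alpha$. By (\ref{eig}) applied to $S'$ we have $[dx]=k\,[du']$ with
$k\neq0$. On $\Sigma'=\{y'=1\}$ the form $\Omega'$ restricts to
$dx'\wedge(dv'+i\,du')$. Therefore
$$\int_\Sigma dx\wedge\Omega'=k\int_{\Sigma'}du'\wedge dx'\wedge dv'\ne0 .$$

Suppose now that $J$ and $J'$ are compatible with the same metric. Then $\im\Omega$
is self-dual and $\Omega'$ is anti-self-dual, so their wedge product vanishes at
every point. By (\ref{pairing}), $t$ is real.

Conversely, if $t$ is real then the coframe
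$$e^0=\frac{dy}{y},\qquad e^1=\frac{dx}{y},\qquad e^2=y\,du,\qquad e^3=\vartheta$$
is invariant under $G$. Let $g$ be the metric on $M$ for which it is orthonormal.
The $(1,0)$-forms of $J_+=J$ are spanned by
$$e^1+ie^0=\frac{dw}{y},\qquad e^3+ie^2=dz-u\,dw .$$
Define $J_-$ by taking $e^2-ie^0$ and $-e^3+ie^1$ as $(1,0)$-forms. Both structures
are $g$-orthogonal. Their orientations are $e^1\wedge e^0\wedge e^3\wedge e^2$ and
$e^2\wedge e^0\wedge e^3\wedge e^1$, which are opposite. Finally, the functions
$w'=u+i/y$ and $z'=ww'-z$ on $\HH\times\C$ satisfy
$$e^2-ie^0=y\,dw',\qquad -e^3+ie^1=dz'-x\,dw' .$$
They are thus holomorphic coordinates for $J_-$, which is integrable.
\end{pf}

\begin{Remark}\label{tricerri}\rm
The metric $g$ above is Tricerri's locally conformally K\"ahler metric \cite{tr82},
and the map $(w,z)\mapsto(w',z')$ is an orientation reversing isometry of the
geometry $Sol^4_1$ of \cite{wa86}. Belgun \cite{bel00} proved that $S^+$ has no
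locally conformally K\"ahler metric when $t\notin\R$. A surface of type $S^+$ is
therefore ambi-Hermitian exactly when it is locally conformally K\"ahler.

In terms of the dual frame, $V=\langle e_0+e_3,\,e_2-e_1\rangle$ and
$H=\langle e_0-e_3,\,e_1+e_2\rangle$. We have $[e_0,e_1]=e_1$ and $[e_0,e_2]=-e_2$,
and $e_3$ commutes with the whole frame. Hence neither $V$ nor $H$ is integrable,
in contrast with the structures of Proposition \ref{fibred}.
\hfill$\bigtriangleup$
\end{Remark}

\section{The classification}

We need two results which come from Seiberg--Witten theory.

\begin{Theorem}[Kotschick \cite{kot97}]\label{kot}
Let $S=(M,J)$ be a compact complex surface such that $\overline M$ also admits a
complex structure. Then $S$ is geometrically ruled, or $c_1^2(S)=c_2(S)=0$, or the
universal cover of $S$ is the bidisc $\Delta\times\Delta$. In particular $M$ has
signature zero.
\end{Theorem}

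\begin{Theorem}[LeBrun \cite{le95}, \cite{le96}]\label{leb}
On a minimal surface of general type every Riemannian metric satisfies
$\int\operatorname{Scal}^2\,d\mu\ge32\pi^2c_1^2$. If equality holds, the metric is
K\"ahler--Einstein for some complex structure which defines the given orientation.
\end{Theorem}

A Hopf surface is a compact free quotient $G\backslash(\C^2\setminus\{0\})$. By
Kodaira \cite{kod66}, the centre of $G$ contains a contraction $\gamma$ which
generates a subgroup of finite index. In suitable coordinates either
$\gamma(z,w)=(az,bw)$ with $0<|a|,|b|<1$, or
\begin{equation}\label{res}
\gamma(z,w)=(a^mz+\lambda w^m,\ aw),\qquad 0<|a|<1,\quad m\ge1,\quad\lambda\ne0 .
\end{equation}
We call the surface, primary or not, \emph{diagonal} in the first case and
\emph{non-diagonal} in the second. Taking a power of $\gamma$ does not change the
type.

\begin{Theorem}\label{main}
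Let $S$ be a compact complex surface other than a non-diagonal Hopf surface. Then
$S$ is ambi-Hermitian if and only if it is one of the following:
\begin{enumerate}
\item a geometrically ruled surface;
\item a complex torus, or an elliptic surface of Euler number zero;
\item a free quotient of $\Delta\times\Delta$ by a cocompact lattice in
$\operatorname{Aut}(\Delta)\times\operatorname{Aut}(\Delta)$;
\item a diagonal Hopf surface;
\item an Inoue surface of type $S^0$, or of type $S^+$ with $t\in\R$.
\end{enumerate}
\end{Theorem}

\begin{pf}
Proposition \ref{fibred} and Theorem \ref{inoue} give existence in all cases but
the fourth. Let $S$ be a diagonal Hopf surface. If $a^p=b^q$ for some positive
integers $p,q$, then $z^p/w^q$ is a non-constant meromorphic function on a finite
cover of $S$. So $S$ has algebraic dimension one and is elliptic, of Euler number
zero. Suppose there is no such relation. An element of $G$ extends to $\C^2$ by
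Hartogs' theorem and commutes with $\gamma$. A monomial $z^iw^j$ can occur in its
first component only if $a^ib^j=a$, that is, only if $(i,j)=(1,0)$. The second
component is treated in the same way. Hence $G$ consists of diagonal matrices and
the tangent bundle splits. In both cases Proposition \ref{fibred} applies.

For the converse we prove the following statement, which does not involve a metric.

\smallskip\noindent
$(*)$ \emph{If $S=(M,J)$ is any compact complex surface and $\overline M$ admits a
complex structure $J'$, then $S$ is in the list, or is of type $S^+$, or is a
non-diagonal Hopf surface.}

\smallskip\noindent
Together with Theorem \ref{inoue} this will finish the proof. We go through the
cases of Theorem \ref{kot}, the first of which is in the list.

Suppose that $c_1^2=c_2=0$. By \cite{bhpv} and \cite{te94}, $S$ is a geometrically
ruled surface over an elliptic curve, a torus, an elliptic surface, a Hopf surface
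or an Inoue surface. Proposition \ref{dual} excludes the type $S^-$, so $(*)$ holds.

Suppose that $S$ is covered by the bidisc. Then $M$ has positive Euler number $e$
and infinite fundamental group. By Theorem \ref{kot} the surface $S'=(M,J')$ is
covered by the bidisc too, and so it is minimal of general type. Since the
signature vanishes, $c_1^2(S)=2e=c_1^2(S')$. The product of the two Poincar\'e
metrics descends to a K\"ahler--Einstein metric $g$ on $S$, for which
$\int\operatorname{Scal}^2\,d\mu=32\pi^2c_1^2(S)$. By Theorem \ref{leb} applied to
$S'$, the metric $g$ has a non-zero parallel form which is anti-self-dual for the
orientation of $J$. On the bidisc such a form is a multiple of $\omega_1-\omega_2$,
the difference of the area forms of the factors. An automorphism which exchanges
the factors changes its sign, and therefore cannot be a deck transformation. Thus
$S$ is as in the third case of the list.
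\end{pf}

\section{Deformations and non-diagonal Hopf surfaces}

Letting $t$ move away from the real axis in Theorem \ref{inoue}, we see that being
ambi-Hermitian is not stable under small deformations. On the other hand, every
complex structure which satisfies the necessary condition of the introduction can
be deformed to an ambi-Hermitian one.

\begin{Corollary}\label{smooth}
A compact four-manifold carries an ambi-Hermitian structure if and only if it
admits complex structures for both of its orientations.
\end{Corollary}

\begin{pf}
By $(*)$ it is enough to see that surfaces of type $S^+$ and non-diagonal Hopf
surfaces are diffeomorphic to surfaces in the list. For $S^+$, the diffeomorphism
$(w,z)\mapsto(w,\,z-i\kappa\log y)$, with $\kappa=\im t/\log\alpha$, commutes with
$\N$ and conjugates $g_0$ to the corresponding map with parameter $\re t$.

For a non-diagonal Hopf surface, an element of $G$ commutes with (\ref{res}). By
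the Jordan decomposition on jets at the origin it commutes with the semisimple and
the unipotent part of $\gamma$, and so it has the form
$(z,w)\mapsto(b^mz+\mu w^m,\,bw)$. Since $G$ acts freely on the axis $w=0$, we have
$b^m\ne1$ unless the element is the identity. Replacing every $\mu$ by $\epsilon\mu$,
for $0\le\epsilon\le1$, we obtain a smooth family of free, properly discontinuous
and cocompact actions of $G$. The quotients are diffeomorphic, and the one with
$\epsilon=0$ is diagonal.
\end{pf}

We end with the case left out of Theorem \ref{main}. A non-diagonal Hopf surface
contains an elliptic curve $C$, the image of the axis $w=0$.

\begin{Proposition}\label{hopf}
Let $(g,J_+,J_-)$ be an ambi-Hermitian structure such that $(M,J_+)$ is a
non-diagonal Hopf surface. Then $C$ is not holomorphic for $J_-$, and neither $V$
nor $H$ is integrable.
\end{Proposition}

\begin{pf}
We may assume that $G$ is generated by the map (\ref{res}). For a smooth function
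$f$ defined near $\{w=0\}\subset\C^2\setminus\{0\}$, let $\sum f_{kl}(z)w^k\bar w^l$
be its Taylor series along this axis.

Consider a $\gamma$-invariant field of complex lines transverse to the axis. Near
the axis it is spanned by $r\,\partial_z+\partial_w$, and invariance means that
$a\cdot r\circ\gamma=a^mr+m\lambda w^{m-1}$. The coefficient of $w^{m-1}$ in this
identity gives
\begin{equation}\label{cocycle}
r_{m-1,0}(a^mz)-r_{m-1,0}(z)=m\lambda a^{-m}\neq0 .
\end{equation}
Hence $r_{m-1,0}$ cannot be holomorphic on $\C^*$, because the Laurent series of
the left-hand side would then have no constant term.

Suppose that $C$ is $J_-$-holomorphic. Its tangent line is invariant under
$J_+J_-$, so after changing the sign of $J_-$ if necessary we have $TC=V|_C$. Near
the axis we can use the notation (\ref{XY}), with $s_{00}=0$. If $l$ were the least
index with $s_{0l}\not\equiv0$, the coefficient of $\bar w^{l-1}$ in
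$\overline Ys=\bar r\,\partial_{\bar z}s+\partial_{\bar w}s$ would be $l\,s_{0l}$,
contrary to Lemma \ref{int}. So the series of $s$ is divisible by $w$, and that of
$\bar s$ by $\bar w$. Modulo $\bar w$, the equation
$\overline Xr=\partial_{\bar z}r+\bar s\,\partial_{\bar w}r=0$ now says that every
$r_{k0}$ is holomorphic. This contradicts (\ref{cocycle}).

Suppose next that one of the two distributions, say $V$, is integrable. In the
notation (\ref{XY}) this means that $\overline Xs=0$. Since also $\overline Ys=0$,
the subbundle $V$ is holomorphic. Its projection to the normal bundle of $C$ is a
holomorphic section of a line bundle on $C$, which has degree zero because
$b_2(M)=0$. If this section vanishes identically then $C$ is $J_-$-holomorphic,
which we have excluded. Otherwise it has no zeros. Then $V$ is a holomorphic line
field transverse to $C$, again contradicting (\ref{cocycle}).
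\end{pf}

\noindent{\bf Concluding remarks.}
Proposition \ref{hopf} shows that no construction based on a foliation, like those
of Section 2, can work on a non-diagonal Hopf surface. This does not prove
non-existence: by Remark \ref{tricerri} there are compact ambi-Hermitian surfaces
on which neither distribution is integrable. Nor is the argument of Theorem
\ref{inoue} available, since it rests on the first cohomology of the infinite
cyclic cover, which vanishes for a Hopf surface. The existence of an ambi-Hermitian
structure on these surfaces remains open. \hfill$\bigtriangleup$

\begin{thebibliography}{BHPV04}

\bibitem[ABD15]{abd15} Apostolov V., Bailey M., Dloussky G.,
From locally conformally K\"ahler to bi-Hermitian structures on non-K\"ahler
complex surfaces. {\it Math. Res. Lett.} {\bf 22} (2015) 317--336.

\bibitem[ACG16]{acg16} Apostolov V., Calderbank D.M.J., Gauduchon P.,
Ambitoric geometry I: Einstein metrics and extremal ambik\"ahler structures.
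{\it J. Reine Angew. Math.} {\bf 721} (2016) 109--147.

\bibitem[AD08]{ad08} Apostolov V., Dloussky G.,
Bihermitian metrics on Hopf surfaces.
{\it Math. Res. Lett.} {\bf 15} (2008) 827--839.

\bibitem[AGG99]{agg99} Apostolov V., Gauduchon P., Grantcharov G.,
Bi-Hermitian structures on complex surfaces.
{\it Proc. London Math. Soc.} {\bf 79} (1999) 414--428;
corrigendum, {\bf 92} (2006) 200--202.

\bibitem[AG07]{ag07} Apostolov V., Gualtieri M.,
Generalized K\"ahler manifolds, commuting complex structures, and split tangent
bundles. {\it Comm. Math. Phys.} {\bf 271} (2007) 561--575.

\bibitem[BHPV04]{bhpv} Barth W., Hulek K., Peters C., Van de Ven A.,
{\it Compact complex surfaces.} Second edition, Springer, 2004.

\bibitem[Bea85]{bea85} Beauville A.,
Surfaces complexes et orientation. {\it Ast\'erisque} {\bf 126} (1985) 41--43.

\bibitem[Bel00]{bel00} Belgun F.A.,
On the metric structure of non-K\"ahler complex surfaces.
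{\it Math. Ann.} {\bf 317} (2000) 1--40.

\bibitem[FP16]{fp16} Fujiki A., Pontecorvo M.,
Bi-Hermitian metrics on Kato surfaces. arXiv:1607.00192.

\bibitem[In74]{in74} Inoue M.,
On surfaces of class VII$_0$. {\it Invent. Math.} {\bf 24} (1974) 269--310.

\bibitem[Kod66]{kod66} Kodaira K.,
On the structure of compact complex analytic surfaces, II.
{\it Amer. J. Math.} {\bf 88} (1966) 682--721.

\bibitem[Kot97]{kot97} Kotschick D.,
Orientations and geometrisations of compact complex surfaces.
{\it Bull. London Math. Soc.} {\bf 29} (1997) 145--149.

\bibitem[Le95]{le95} LeBrun C.,
Einstein metrics and Mostow rigidity. {\it Math. Res. Lett.} {\bf 2} (1995) 1--8.

\bibitem[Le96]{le96} LeBrun C.,
Four-manifolds without Einstein metrics.
{\it Math. Res. Lett.} {\bf 3} (1996) 133--147.

\bibitem[Leu96]{leu96} Leung N.C.,
Seiberg--Witten invariants and uniformizations.
{\it Math. Ann.} {\bf 306} (1996) 31--46.

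\bibitem[Po97]{po97} Pontecorvo M.,
Complex structures on Riemannian four-manifolds.
{\it Math. Ann.} {\bf 309} (1997) 159--177.

\bibitem[Ra72]{ra72} Raghunathan M.S.,
{\it Discrete subgroups of Lie groups.} Springer, 1972.

\bibitem[Te94]{te94} Teleman A.,
Projectively flat surfaces and Bogomolov's theorem on class VII$_0$ surfaces.
{\it Internat. J. Math.} {\bf 5} (1994) 253--264.

\bibitem[Tr82]{tr82} Tricerri F.,
Some examples of locally conformal K\"ahler manifolds.
{\it Rend. Sem. Mat. Univ. Politec. Torino} {\bf 40} (1982) 81--92.

\bibitem[Wa86]{wa86} Wall C.T.C.,
Geometric structures on compact complex analytic surfaces.
{\it Topology} {\bf 25} (1986) 119--153.

\end{thebibliography}
\end{document}
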